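\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Stabilization of Heegaard splittings in finite covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every closed hyperbolic 3-manifold has finite covers with two Heegaard surfaces, of the same nearly minimal genus $g$, that require $(1-\epsilon)g$ stabilizations to become isotopic. This holds even if the isotopy may exchange the handlebodies. For that notion of isotopy, the published closed examples are specially constructed and require about $g/2$. In the other direction, any two Heegaard splittings of the same genus of a closed irreducible orientable 3-manifold lift to equivalent splittings of some finite cover.
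\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Harmonic maps convert a bound on the genus of a family of surfaces into a bound on their area. To deduce something about Heegaard splittings, one needs a 3-manifold in which surfaces of small area have few places to go. Hass, Thompson and Thurston built such manifolds by inserting a long product region between two handlebodies \cite{HTT}. Here we find geometry that serves the same purpose in finite covers of an arbitrary closed hyperbolic 3-manifold. From far away these covers look like a flat 2-torus, and the Euler characteristic of a surface bounds the length of the curve that it traces there.

All our 3-manifolds are closed, connected and oriented. A \emph{Heegaard splitting} of $M$ is an ordered triple $(H,H',S)$, where $H$ and $H'$ are handlebodies that fill $M$ and meet in their common boundary $S$. Two splittings are \emph{equivalent} if they are isotopic as ordered triples. Isotopy of the \emph{Heegaard surfaces} $S$ is a coarser relation, since it may exchange the handlebodies. The least genus of a splitting of $M$ is written $g(M)$. A \emph{stabilization} adds an unknotted handle to $S$, and is unique up to equivalence. Reidemeister and Singer proved that any two splittings of $M$ have a common stabilization \cite{Reidemeister,Singer}.

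The stabilization problem asks how large this common stabilization must be. For splittings of genus $p$ and $q$, Rubinstein and Scharlemann gave a linear upper bound in non-Haken manifolds \cite{RS}, and Johnson gave the bound $\frac32p+2q-1$ in general \cite{JohnsonUpper}. For a long time no pair was known to need more than one stabilization \cite[Problem 3.89]{Kirby}. The examples of \cite{HTT} have genus $g$ and need $g$ stabilizations, but the two splittings have the same surface and differ only in the order of the handlebodies. Closed examples with different surfaces were found by Bachman \cite{Bachman}, Johnson \cite{JohnsonLower} and Takao \cite{Takao}, and these need about $g/2$ stabilizations. All of these manifolds come from gluing pieces by complicated maps.

We show that neither the order of the handlebodies nor a special choice of manifold is needed.

\begin{theorem}\label{mainthm}
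Let $M$ be a closed hyperbolic 3-manifold and let $\epsilon>0$. There are finite covers $\tilde M$ of $M$, of arbitrarily large Heegaard genus, that contain two Heegaard surfaces of the same genus $g\le(1+\epsilon)g(\tilde M)$ which require at least $(1-\epsilon)g$ stabilizations to become isotopic.
\end{theorem}

So in no commensurability class is there a bound of the form $cg$, with $c<2$, on the genus of a common stabilization. There are arithmetic examples, and since $M$ can first be replaced by a cover, there are examples of arbitrarily large injectivity radius.

Finite covers also remove the difference between any two given splittings of the same genus.

\begin{theorem}\label{virtual}
Any two Heegaard splittings of the same genus of a closed irreducible orientable 3-manifold lift to equivalent splittings of some finite cover.
\end{theorem}

In the hyperbolic case we can say which covers work. The number of stabilizations is controlled by the Heegaard genus of the cover, which may be far smaller than the genus of the lifted splittings.

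\begin{theorem}\label{gradient}
Let $E$ and $E'$ be Heegaard splittings of the same genus of a closed hyperbolic 3-manifold $M$.
\begin{enumerate}
\item There is a constant $C$ such that, in every finite cover $\tilde M$ of $M$, the lifts of $E$ and $E'$ become equivalent after at most $Cg(\tilde M)$ stabilizations.
\item There are a finite cover $M'$ of $M$ and a number $\delta>0$ such that the lifts are equivalent in every $d$-fold cover $\tilde M$ of $M'$ with $g(\tilde M)\le\delta d$.
\end{enumerate}
\end{theorem}

The examples of \cite{HTT} raise the question of whether genus $p+q$ always suffices for a common stabilization. We do not settle that question, and we do not improve Johnson's bound for general manifolds. Theorem~\ref{mainthm} shows that $p+q$, if correct, is asymptotically sharp in every commensurability class of closed hyperbolic 3-manifolds.

Section~\ref{outline} sketches the argument and Section~\ref{construction} constructs the covers. Section~\ref{isoperimetric} contains the inequalities that relate surfaces in these covers to curves on a torus. Harmonic maps enter in Section~\ref{harmonic} and sweepouts in Section~\ref{sweepouts}. We prove Theorem~\ref{mainthm} in Section~\ref{mainproof}, and Theorems~\ref{virtual} and~\ref{gradient} in Section~\ref{lifts}.

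The idea of making a two-parameter family of Heegaard surfaces harmonic, and then tracking the volumes that they enclose, is from \cite{HTT}. Sweepouts of bounded area were used to study Heegaard genus in covers by Lackenby \cite{Lackenby} and Maher \cite{Maher}. Lackenby also observed that Heegaard splittings become reducible in suitable covers, and this is one of the two steps in Theorem~\ref{virtual}.

\section{Outline of the argument}\label{outline}

We first pass to a cover $N$ of $M$ that has two fibrations over the circle, with fibers of the same Euler characteristic $-X$. We arrange that on the plane spanned by the two fibers the Thurston norm is nearly an $\ell^1$ norm. The two fibrations define a map from $N$ to the torus $T^2=\RR^2/\ZZ^2$, and pulling back the $n\times n$ cover of $T^2$ gives a manifold $N_n$. Each fibration of $N_n$ has a standard Heegaard surface, made of two fibers and two tubes. These are our two surfaces.

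A surface in $N_n$ with area at most a constant times $n$ encloses a region that is nearly the preimage of a subset of $T^2$. We show that $-\chi$ of the surface is at least about $nX$ times the $\ell^1$ perimeter of this subset. The first Heegaard surface sweeps out the torus by vertical bands and the second by horizontal bands. A band has perimeter $2$.

If the surfaces have a common stabilization, the two sweepouts are joined by a two-parameter family of harmonic surfaces of that genus. This gives a two-parameter family of subsets of $T^2$. A set with perimeter less than $4$ must contain or avoid many horizontal circles or many vertical circles. There are four such possibilities, and they are compatible in the pattern of a 4-cycle. The boundary of our family goes once around that cycle. So some member has perimeter at least $4$, and the genus must nearly double.

\medskip
\noindent{\bf Remark.} Each of our two splittings is equivalent to its reverse, by moving the two fibers halfway around the circle. The obstruction is therefore different from the one in \cite{HTT}.

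\section{Construction of $N_n$}\label{construction}

For a compact surface $Z$, let $\chi_-(Z)$ be the sum of $\max(0,-\chi)$ over its components. Surgery along a simple closed curve does not increase $\chi_-$. We use the following known facts about a closed hyperbolic 3-manifold $M$. The book \cite{AFW} is a general reference.

\begin{enumerate}
\item[(a)] $\pi_1M$ has a quasiconvex subgroup $Q$, necessarily of infinite index, isomorphic to the fundamental group of a closed orientable surface $S$ of genus at least two \cite{KM}.
\item[(b)] For such a $Q$ there is an element $t\ne1$ of $\pi_1M$ such that $\langle Q,t\rangle$ is quasiconvex and is the free product $Q*\langle t\rangle$ \cite{Arzhantseva}.
\item[(c)] Every quasiconvex subgroup of $\pi_1M$ is a retract of a subgroup of finite index \cite{AgolHaken,HW}.
\item[(d)] Every nonzero class in $H^1(M;\QQ)$ pulls back, in some finite cover, to a limit of rational fibered classes \cite{AgolFiber,AgolHaken}. See also \cite{FK}.
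\item[(e)] The Thurston norm $\|\phi\|$ is multiplied by the degree under a finite cover. It is at most $\chi_-(Z)$ for any map of a closed oriented surface $Z$ that represents the class dual to $\phi$ \cite{Gabai}. Equality holds for a fiber \cite{Thurston}.
\end{enumerate}

\begin{lemma}\label{base}
Let $M$ be a closed hyperbolic 3-manifold and let $0<\kappa<1$. There are a finite cover $N$ of $M$, fibrations $f_1,f_2:N\to\RR/\ZZ$, and closed 2-forms $\omega_1,\omega_2$ on $N$ with these properties.
\begin{enumerate}
\item The map $f=(f_1,f_2):N\to T^2$ is onto on fundamental groups, and the fibers of $f_1$ and $f_2$ have the same Euler characteristic $-X$.
\item For every map $h:Z\to N$ of a closed oriented surface,
\[
\Big|\int_Zh^*\omega_1\Big|+\Big|\int_Zh^*\omega_2\Big|\le\chi_-(Z).
\]
\item $\int_Ndf_j\wedge\omega_i=\kappa X\delta_{ij}$.
\end{enumerate}
\end{lemma}

\begin{proof}
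Take $Q$ and $t$ as in (a) and (b). The subgroup $Q*tQt^{-1}*\langle t^2\rangle$ has index two in $\langle Q,t\rangle$, so it is quasiconvex. By (c) there is a finite cover $N_0$ whose fundamental group retracts onto this subgroup, and hence onto $Q*tQt^{-1}$. Realize the retraction by a map $r$ from $N_0$ to the space made of two copies $S_1,S_2$ of $S$ joined by an arc. Collapsing everything but $S_i$ gives a map $N_0\to S_i$, which we may take to be smooth. Let $\eta_i$ be the pullback of a 2-form on $S_i$ with integral $\chi_-(S)$.

The forms $\eta_1,\eta_2$ satisfy (2). To see this, make $r\circ h$ transverse to the midpoint of the arc and surger $Z$ along the preimage, sending the new disks to that point. Each component of the result has degree zero over at least one of the $S_i$. Now apply Kneser's inequality $|\deg|\cdot\chi_-(S)\le\chi_-$ to each component. Property (2) persists when the forms are pulled back to a cover.

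The two free factors give maps $S\to N_0$, representing classes $z_1,z_2$ with $\langle\eta_i,z_j\rangle=\chi_-(S)\delta_{ij}$. By (2) and (e), both classes have Thurston norm $\chi_-(S)$. Apply (d) twice to find a finite cover $N_1$ of $N_0$ in which the Poincar\'e duals of $z_1$ and $z_2$ both pull back to limits of fibered classes. Rescale these pullbacks to have norm one and call them $\psi_1,\psi_2$. By (e),
\[
\int_{N_1}\psi_j\wedge\eta_i=\delta_{ij}.
\]
Choose rational fibered classes $\phi_j$ of norm one close to $\psi_j$. The matrix $B_{ij}=\int\phi_j\wedge\eta_i$ is then close to the identity, so we can assume that $B^{-1}$ has norm at most $1/\kappa$ as an operator on $\ell^1$. Set $\omega_i=\kappa\sum_k(B^{-1})_{ik}\eta_k$. These forms still satisfy (2), and
\[
\|\phi_1\|=\|\phi_2\|,\qquad \int\phi_j\wedge\omega_i=\kappa\|\phi_j\|\delta_{ij}.
\]
These equations survive passage to a finite cover, and multiplication of both $\phi_j$ by the same positive number.

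The classes $\phi_1,\phi_2$ are independent, so the image of $(\phi_1,\phi_2):\pi_1N_1\to\QQ^2$ contains $m\ZZ^2$ for some integer $m>0$. Let $N$ be the cover corresponding to the preimage of $m\ZZ^2$. On $N$ the classes $\phi_j/m$ are integral and fibered, and together they map $\pi_1N$ onto $\ZZ^2$. Let $f_j$ be the corresponding fibrations and let $X$ be their common norm.
\end{proof}

Fix $\kappa$ and $N$ until the end of Section~\ref{mainproof}. Let $N_n$ be the cover of $N$ corresponding to $f_*^{-1}(n\ZZ^2)$, with the lifted hyperbolic metric. We use the same names for forms on $N$ and their lifts. Until Section~\ref{lifts}, the letter $C$ denotes constants that do not depend on $n$.

The map $f$ lifts to a map
\[
x=(x_1,x_2):N_n\to T^2,\qquad dx_j=\tfrac1n\,df_j ,
\]
which is again onto on fundamental groups. So each $x_j$ is a fibration with connected fibers. These are $n$-fold covers of the fibers of $f_j$, and so have Euler characteristic $-nX$ and area at most $Cn$.

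Two fibers of $x_j$ divide $N_n$ into two products. Joining the fibers by a thin vertical tube in each product gives a Heegaard splitting $E_j$ of genus
\[
g_n=nX+3 .
\]
We will prove Theorem~\ref{mainthm} for the surfaces of $E_1$ and $E_2$, with $\kappa$ near $1$ and $n$ large.

\section{Isoperimetric inequalities}\label{isoperimetric}

We begin by extending Lemma~\ref{base}(2) to surfaces with boundary. For $\sigma\in\{\pm1\}^2$ write $\omega_\sigma=\sigma_1\omega_1+\sigma_2\omega_2$. Lengths and areas of maps are counted with multiplicity.

\begin{lemma}\label{boundary}
There is a constant $C$, depending only on $N$ and the forms $\omega_i$, with the following property. Let $h:Y\to N$ be a smooth map of a closed oriented surface, and let $P_\sigma$, for $\sigma\in\{\pm1\}^2$, be disjoint compact subsurfaces of $Y$. If the images of their boundaries have total length $\ell$, then
\[
\sum_\sigma\int_{P_\sigma}h^*\omega_\sigma\le\chi_-(Y)+C\ell .
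\]
\end{lemma}

\begin{proof}
A closed curve in $\HH^3$ bounds a disk whose area is at most its length, for instance a geodesic cone. Surger $Y$ along each boundary curve whose image is null-homotopic, map the two new disks to such a spanning disk, and add to $P_\sigma$ the one on its side. This does not increase $\chi_-(Y)$, and it changes the integrals by at most $C\ell$. So we may assume that every boundary curve is essential in $N$. No boundary curve then bounds a disk in $Y$, and hence
\[
\sum_\sigma\chi_-(P_\sigma)\le\chi_-(Y).
\]

Fix a triangulation of $N$. Each boundary curve is now at least as long as the shortest closed geodesic of $N$. So the curves can be homotoped to edge loops with at most $C\ell$ edges in all, across annuli of total area at most $C\ell$. Add these annuli to the $P_\sigma$. The boundary of $P_\sigma$ becomes a null-homologous simplicial cycle. The boundary map from integral simplicial 2-chains onto 1-boundaries has a linear right inverse, because its image is free abelian. Therefore this cycle bounds an integral 2-chain with at most $C\ell$ triangles, counted with multiplicity.

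Reverse the orientation of these triangles. Their sides, together with the edges of $\partial P_\sigma$, can be glued in pairs that map to the same edge of $N$ with opposite orientations. The result is a map of a closed oriented surface $Z_\sigma$. Gluing $k$ pairs of edges lowers the Euler characteristic by at most $k$, and this applies to each component, so $\chi_-(Z_\sigma)\le\chi_-(P_\sigma)+C\ell$. By Lemma~\ref{base}(2), the integral of $\omega_\sigma$ over $Z_\sigma$ is at most $\chi_-(Z_\sigma)$. It differs from the integral over $P_\sigma$ by at most $C\ell$. Summing over $\sigma$ completes the proof.
\end{proof}

Next we describe the region enclosed by a surface that need not be embedded. Let $h:Y\to\tilde M$ be a smooth null-homologous map of a closed oriented surface to a closed Riemannian 3-manifold. The multiplicity of a 3-chain bounded by $h$ is an integer valued function $u\in L^1(\tilde M)$ with
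\begin{equation}\label{stokes}
\int_Yh^*\beta=\int_{\tilde M}u\,d\beta\qquad\text{for all 2-forms }\beta .
\end{equation}
We call $u$ a \emph{winding function} of $h$. It is unique up to adding an integer, and it can be continued along any homotopy of $h$ so as to vary continuously in $L^1$. If $h$ parametrizes the oriented boundary of a region, then the indicator function of the region is a winding function. By \eqref{stokes}, $u$ has bounded variation, with total variation $|Du|(\tilde M)\le\Area(h)$. In particular a map of area zero has constant winding functions. We refer to \cite{AFP} for the Poincar\'e inequality, compactness and slicing for functions of bounded variation.

\begin{lemma}\label{discrete}
Let $M$ be a closed hyperbolic 3-manifold with a Dirichlet domain $D$. Let $\tilde M$ be a finite cover, tiled by copies $D_p$ of $D$, and write $p\sim p'$ when two tiles share a face. There is a constant $C$, depending only on $M$ and $D$, such that for each integer valued function $u$ of bounded variation on $\tilde M$ there are integers $k_p$ with
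\[
\sum_p\int_{D_p}|u-k_p|+\sum_{p\sim p'}|k_p-k_{p'}|\le C\,|Du|(\tilde M).
\]
\end{lemma}

\begin{proof}
Choose a ball $\Omega\subset\HH^3$ containing $D$ and its neighbors. For each $p$, let $\Omega_p$ be the corresponding translate of $\Omega$ around a lift of $D_p$. Lift $u$ to $\HH^3$ and let $k_p$ be an integer median of $u$ on $\Omega_p$. The Poincar\'e inequality gives $\int_{\Omega_p}|u-k_p|\le C|Du|(\Omega_p)$. If $p\sim p'$ then a lift of $D_{p'}$ lies in $\Omega_p$, so
\[
\operatorname{Vol}(D)\,|k_p-k_{p'}|\le\int_{\Omega_p}|u-k_p|+\int_{\Omega_{p'}}|u-k_{p'}| .
\]
The balls $\Omega_p$ together cover each point of $\tilde M$ a bounded number of times. Summing gives the lemma.
\end{proof}

Apply this to the covers $N_n$ of $N$. The tiles are indexed by the deck group $(\ZZ/n)^2$, and we can choose the indexing so that $x(D_p)$ lies within $C/n$ of $p/n$. For $u\in L^1(N_n)$, define $\bar u\in L^1(T^2)$ to be the function that equals the mean of $u$ over $D_p$ on the square $p/n+[0,1/n)^2$.

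For a function $v$ of bounded variation on $T^2$, put
\[
\Var(v)=|\partial_1v|(T^2)+|\partial_2v|(T^2).
\]
When $v$ is the indicator function of a set, this is its $\ell^1$ perimeter. Let $\cK_\lambda\subset L^1(T^2)$ be the set of integer valued functions with $\Var(v)\le\lambda$.

The next lemma is the main estimate. The area bound is used only to control error terms. The constant $\lambda$ in the conclusion comes from the Euler characteristic.

\begin{lemma}\label{limit}
Let $A,\lambda,\eta>0$. The following holds for all sufficiently large $n$. If $h:Y\to N_n$ is a smooth null-homologous map of a closed oriented surface with
\[
\Area(h)\le An,\qquad\chi_-(Y)\le\lambda\kappa Xn,
\]
and $u$ is a winding function of $h$, then $\bar u$ is within $L^1$ distance $\eta$ of $\cK_\lambda$.
\end{lemma}

\begin{proof}
Suppose there are counterexamples $h_n:Y_n\to N_n$, with winding functions $u_n$, for a sequence of $n$ tending to infinity. Constants in this proof may depend on $A$. Let $k_p$ be the integers given by Lemma~\ref{discrete}, and let $v_n$ be the function on $T^2$ that equals $k_p$ on the square at $p/n$. Then
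\[
\|\bar u_n-v_n\|_1\le C/n,\qquad\Var(v_n)\le C .
\]
For the second inequality, note that tiles whose indices differ by a standard basis vector are joined by a chain of adjacent tiles of bounded length. These chains can be chosen invariant under the deck group, so each face is crossed by boundedly many of them.

Adding an integer to a function preserves $\cK_\lambda$, so we may assume that the mean of $v_n$ lies in $[0,1]$. A subsequence of the $v_n$ then converges in $L^1$ to an integer valued function $v$ of bounded variation, and $\bar u_n\to v$. To reach a contradiction we show that $\Var(v)\le\lambda$.

Let $\theta_\sigma:T^2\to[0,1]$, for $\sigma\in\{\pm1\}^2$, be smooth functions with disjoint supports. Constants may now also depend on these functions. Define a vector field on $T^2$ and a 2-form on $N_n$ by
\[
\xi=\sum_\sigma\theta_\sigma\,\sigma,\qquad
\beta=\sum_\sigma(\theta_\sigma\circ x)\,\omega_\sigma=\sum_i(\xi_i\circ x)\,\omega_i .
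\]
We compute the two sides of \eqref{stokes}.

For almost every $\tau\in(0,1)$, the sets $P_\sigma(\tau)=\{\theta_\sigma\circ x\circ h_n\ge\tau\}$ are disjoint subsurfaces of $Y_n$. Let $\ell(\tau)$ be the total length of the images of their boundaries. Since $|d(\theta_\sigma\circ x)|\le C/n$, the coarea formula gives
\[
\int_0^1\ell(\tau)\,d\tau\le\frac Cn\Area(h_n)\le C .
\]
Apply Lemma~\ref{boundary} to the projection of $h_n$ to $N$, and integrate over $\tau$. This gives
\begin{equation}\label{upper}
\int_{Y_n}h_n^*\beta=\int_0^1\sum_\sigma\int_{P_\sigma(\tau)}h_n^*\omega_\sigma\,d\tau\le\lambda\kappa Xn+C .
\end{equation}

On the other side,
\[
d\beta=\frac1n\sum_{i,j}(\partial_j\xi_i\circ x)\,df_j\wedge\omega_i .
\]
In the integral of $u_n\,d\beta$, replace $u_n$ by $k_p$ on each tile $D_p$. By Lemma~\ref{discrete} the error is at most $(C/n)\Area(h_n)\le C$. Then replace $\partial_j\xi_i\circ x$ on $D_p$ by the constant $\partial_j\xi_i(p/n)$. This error is at most $Cn^{-2}\sum_p|k_p|=C\|v_n\|_1$, which is also bounded. By Lemma~\ref{base}(3), the integral of $df_j\wedge\omega_i$ over a tile is $\kappa X\delta_{ij}$. Hence
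\begin{equation}\label{lower}
\int_{N_n}u_n\,d\beta=\frac{\kappa X}{n}\sum_pk_p\dv\xi(p/n)+O(1)
=\kappa Xn\Big(\int_{T^2}v\dv\xi+o(1)\Big).
\end{equation}
Comparing \eqref{upper} and \eqref{lower} shows that $\int v\dv\xi\le\lambda$.

Finally, divide $T^2$ into four Borel sets, indexed by $\sigma$, so that on each the measures $\partial_1v$ and $\partial_2v$ have the signs $-\sigma_1$ and $-\sigma_2$. Choose compact subsets that together carry nearly all of both measures. Choose $\theta_\sigma$ to equal $1$ on the compact set with index $\sigma$. Then
\[
\int v\dv\xi=-\sum_i\int\xi_i\,d(\partial_iv)
\]
is as close to $\Var(v)$ as we wish. So $\Var(v)\le\lambda$.
\end{proof}

It remains to describe $\cK_\lambda$ for small $\lambda$. Call a circle in $T^2$ \emph{vertical} if the first coordinate is constant on it, and \emph{horizontal} if the second is. Given $0<\lambda<4$, set $\mu=(4-\lambda)/8$. Let $\cH_-$ be the set of $v\in L^1(T^2)$ such that $v\le0$ almost everywhere on a set of horizontal circles of measure at least $\mu$. Define $\cH_+$ in the same way, with $v\ge1$ in place of $v\le0$. Define $\cV_-$ and $\cV_+$ using vertical circles.

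\begin{lemma}\label{torus}
Let $0<\lambda<4$.
\begin{enumerate}
\item $\cK_\lambda\subset\cH_-\cup\cH_+\cup\cV_-\cup\cV_+$.
\item The $L^1$ distance from $\cH_-$ to $\cV_+$, and that from $\cV_-$ to $\cH_+$, is at least $\mu^2$.
\item The mean of any $v\in\cK_\lambda$ is within $\lambda/4$ of an integer.
\end{enumerate}
\end{lemma}

\begin{proof}
The number $|\partial_1v|(T^2)$ is the average variation of $v$ along horizontal circles, and $|\partial_2v|(T^2)$ is the average along vertical circles. A nonconstant integer valued function on a circle has variation at least $2$. So for $v\in\cK_\lambda$, the measures of the sets of horizontal and of vertical circles on which $v$ is constant add up to at least $2-\lambda/2=4\mu$. These circles fall into four classes, according to their direction and whether the constant is at most $0$ or at least $1$. One class has measure at least $\mu$, which proves (1).

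A set of horizontal circles and a set of vertical circles, each of measure at least $\mu$, meet in a set of area at least $\mu^2$. This gives (2).

On a circle of length one, the $L^1$ distance from a function to its mean is at most a quarter of its variation. For the indicator function of a set of measure $a$ this follows from $2a(1-a)\le\frac12$, and the general case follows by integrating over superlevel sets. Averaging first in one direction and then in the other shows that $v\in\cK_\lambda$ is within $\lambda/4$ of its mean in $L^1$. Since $v$ takes integer values, (3) follows.
\end{proof}

\section{Harmonic and bounded area maps}\label{harmonic}

Let $\tilde M$ be a closed hyperbolic 3-manifold and $Y$ a closed oriented surface of genus $G$. Let $\cM$ be the space of smooth maps $Y\to\tilde M$ homotopic to a given parametrization of a Heegaard surface. These maps are null-homologous, and they are onto on fundamental groups.

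Since $\pi_1\tilde M$ has trivial center, two maps in $\cM$ are joined by a unique geodesic homotopy, and it depends continuously on them. So $\cM$ is contractible. It follows that a winding function for one map extends to a continuous choice of winding functions on all of $\cM$.

Given a metric $m$ on $Y$, the energy $\frac12\int|dh|^2$ of a map is at least its area. The energy is convex along geodesic homotopies \cite{Hartman,SY}. There is a unique harmonic map $h_m\in\cM$, and it minimizes energy \cite{ES,Hartman}. It depends continuously on $m$ \cite{EL}, and its area is at most $4\pi(G-1)$ \cite{Minsky}. The following lemma is a form of the deformation used in \cite{HTT}.

\begin{lemma}\label{fill}
Let $K$ be an interval or a disk. A continuous family $\{h_z:z\in\partial K\}$ of maps in $\cM$, each of area at most $a$, extends to a continuous family over $K$ in which each map has area at most $\max(a+1,\,4\pi(G-1))$.
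\end{lemma}

\begin{proof}
Fix a metric $m_0$ on $Y$. For $z\in\partial K$, let $m_z$ be the sum of $\delta m_0$ and the pullback by $h_z$ of the hyperbolic metric. The map $h_z$ is 1-Lipschitz for $m_z$, so its energy is at most the area of $m_z$. By compactness this is at most $a+1$ for all $z\in\partial K$, once $\delta>0$ is small.

The space of metrics is convex, so the family $m_z$ extends over $K$. The harmonic maps $h_{m_z}$ form a family over $K$ with areas at most $4\pi(G-1)$. Attach a collar to $K$, and on it use the geodesic homotopies from $h_{m_z}$ to $h_z$. By convexity, the energy along these homotopies is at most $a+1$, and so is the area.
\end{proof}

\section{Sweepouts}\label{sweepouts}

A \emph{sweepout} of a Heegaard splitting $(H,H',S)$ is a path of smooth maps $h_t:Y\to\tilde M$, $0\le t\le1$, with the following properties. The map $h_{1/2}$ parametrizes $S$, oriented as the boundary of $H$. The image of $h_t$ lies in $H$ for $t\le\frac12$ and in $H'$ for $t\ge\frac12$. The images of $h_0$ and $h_1$ lie in spines of $H$ and $H'$.

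We choose winding functions $u_t$ continuously, with $u_{1/2}$ the indicator function of $H$. The maps $h_0$ and $h_1$ have area zero, so $u_0$ and $u_1$ are constant. Since $u_t$ vanishes outside $H$ for $t\le\frac12$, and equals $1$ on $H$ for $t\ge\frac12$, we have $u_0=0$ and $u_1=1$.

Maps and homotopies that factor through graphs can be made smooth while keeping this property, by making the map on the graph constant near each vertex. We will do this without further comment.

\begin{lemma}\label{bands}
There is a constant $C$, independent of $n$ and of the number of stabilizations, with the following property. Every stabilization of $E_j$, with either order of its handlebodies, is equivalent to a splitting that has a sweepout in which
\begin{enumerate}
\item each $h_t$ has area at most $Cn$, and
\item each $\bar u_t$ is within $L^1$ distance $C/n$ of the indicator function of a band in $T^2$, defined by requiring the $j$th coordinate to lie in an arc. The arc may be empty or the whole circle.
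\end{enumerate}
\end{lemma}

\begin{proof}
Build $E_j$ from the fibers $x_j=0$ and $x_j=\frac12$. The handlebody $H$ is the product $x_j^{-1}[0,\frac12]$, with a thin vertical tunnel removed and a thin vertical 1-handle added through the other product. Put all the stabilizing handles in a tiny ball on the fiber $x_j=0$.

Shrink $H$ by moving the fiber $x_j=\frac12$ toward the fiber $x_j=0$, shortening the tunnel and lengthening the 1-handle. We arrive at a thin neighborhood of the union of a punctured fiber and a loop, with the tiny handles attached. Shrink the punctured fiber within itself toward a graph, and finally collapse to a spine. Do the same in $H'$, moving the fiber $x_j=\frac12$ the other way.

If the tubes and neighborhoods are thin enough, each surface has area at most $1$ more than twice the largest area of a fiber. This gives (1). The region it encloses differs from a set $x_j^{-1}(J)$, with $J$ an arc, by a set of volume at most $1$. At most $Cn$ of the $n^2$ tiles meet the two fibers that bound $x_j^{-1}(J)$, and (2) follows. For the other order of the handlebodies, run the sweepout backward. The complement of a band is a band.
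\end{proof}

\begin{lemma}\label{square}
There is a constant $A$, independent of $n$, with the following property. Suppose that the surfaces of $E_1$ and $E_2$ become isotopic when stabilized to genus $G$, where $2G-2\le4Xn$. Then there is a continuous family of maps $h_z:Y\to N_n$ of a genus $G$ surface, with winding functions $u_z$, parametrized by a square, such that
\begin{enumerate}
\item each $h_z$ has area at most $An$,
\item $u_z=0$ along the bottom edge and $u_z=1$ along the top edge,
\item the left edge is a sweepout as in Lemma~\ref{bands} with $j=1$, and
\item the right edge is a sweepout as in Lemma~\ref{bands} with $j=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Order the handlebodies of $E_2$ so that the stabilized splittings $(H_1,H_1',S_1)$ and $(H_2,H_2',S_2)$ are equivalent. Let $I$ be a diffeomorphism isotopic to the identity that carries the first to the second. Let $h^1_t$ and $h^2_t$ be the sweepouts given by Lemma~\ref{bands}. We can reparametrize $Y$ in the second so that $h^2_{1/2}=I\circ h^1_{1/2}$.

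We join $h^1_0$ to $h^2_0$ through maps that factor through graphs. First use the isotopy to pass from $h^1_0$ to $I\circ h^1_0$. Next use a deformation retraction $\rho$ of $H_2$ onto the spine that contains the image of $h^2_0$, to pass to $\rho\circ I\circ h^1_0$. The maps $I\circ h^1_0$ and $h^2_0$ are both homotopic in $H_2$ to $h^2_{1/2}$. Composing these homotopies with $\rho$ joins $\rho\circ I\circ h^1_0$ to $h^2_0$ within the spine. In the same way we join $h^1_1$ to $h^2_1$.

We now have a family over the boundary of the square, with areas at most $Cn$. Extend it over the square by Lemma~\ref{fill}. Since $4\pi(G-1)\le8\pi Xn$, this gives (1). Choose winding functions continuously, starting with $0$ at the bottom left corner. The maps on the bottom edge have area zero, so their winding functions are integer constants, and by continuity they are all $0$. The winding functions on the two sides are therefore those of the sweepouts. Along the top edge they are all $1$, for the same reason as on the bottom.
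\end{proof}

\section{Turning one fibration into the other}\label{mainproof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Fix $0<\lambda<4$. We claim that for large $n$, the genus $G$ of any common stabilization of the surfaces of $E_1$ and $E_2$ satisfies
\begin{equation}\label{stable}
2G-2>\lambda\kappa Xn .
\end{equation}
Suppose not, and take the family given by Lemma~\ref{square}. Let $\mu$, $\cH_\pm$ and $\cV_\pm$ be as in Lemma~\ref{torus}, and let $\eta=\mu^2/4$. Write $d$ for $L^1$ distance. Define a continuous map $\Psi=(\Psi_1,\Psi_2)$ from the square to $\RR^2$ by
\[
\Psi_1(z)=d(\bar u_z,\cH_-)-d(\bar u_z,\cV_+),\qquad
\Psi_2(z)=d(\bar u_z,\cV_-)-d(\bar u_z,\cH_+).
\]
By Lemma~\ref{torus}(2), if $\bar u_z$ is within $\eta$ of one of the four sets, then one coordinate of $\Psi(z)$ has a definite sign:
\[
\cH_-:\ \Psi_1<0,\qquad \cV_+:\ \Psi_1>0,\qquad \cV_-:\ \Psi_2<0,\qquad \cH_+:\ \Psi_2>0 .
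\]
For large $n$, Lemma~\ref{limit} and Lemma~\ref{torus}(1) show that every $\bar u_z$ is within $\eta$ of one of these sets. So $\Psi$ misses the origin.

Now follow $\Psi$ around the boundary of the square. On the bottom edge $\bar u_z=0$, which lies in $\cH_-\cap\cV_-$, so both coordinates of $\Psi$ are negative. On the top edge both are positive.

On the left edge, for large $n$, the function $\bar u_z$ is within $\eta$ of the indicator function of a union of vertical circles. Either this union or its complement has measure at least $\frac12\ge\mu$, so the indicator function lies in $\cV_+$ or $\cV_-$. Thus $\Psi$ avoids the quadrant $\{\Psi_1\le0,\ \Psi_2\ge0\}$ along the left edge. On the right edge, $\bar u_z$ is within $\eta$ of $\cH_+$ or $\cH_-$, and $\Psi$ avoids the opposite quadrant $\{\Psi_1\ge0,\ \Psi_2\le0\}$.

So the two sides of the square pass from the negative quadrant to the positive quadrant on opposite sides of the origin. The boundary of the square winds once around the origin, which is impossible for a map that misses the origin. This proves \eqref{stable}.

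Next we estimate the Heegaard genus. Fix $0<\lambda'<2$, and suppose that $N_n$ has a splitting of genus $G$ with $2G-2\le\lambda'\kappa Xn$. The two ends of a sweepout of this splitting have area zero, and winding functions $0$ and $1$. By Lemma~\ref{fill} they are joined by a path of maps of area at most $4\pi Xn$. Since $\cM$ is contractible, the winding function changes from $0$ to $1$ along this path too. At some point $\bar u$ has mean $\frac12$. For large $n$ this contradicts Lemma~\ref{limit} and Lemma~\ref{torus}(3), if we take $\eta<\frac12-\lambda'/4$. Hence for large $n$,
\begin{equation}\label{genus}
2g(N_n)-2>\lambda'\kappa Xn .
\end{equation}

Recall that $E_1$ and $E_2$ have genus $g_n=nX+3$. Given $\epsilon$, choose $\kappa$ close to $1$, $\lambda$ close to $4$ and $\lambda'$ close to $2$. For all large $n$, inequality \eqref{stable} gives $G\ge(2-\epsilon)g_n$, and \eqref{genus} gives $g_n\le(1+\epsilon)g(N_n)$. The covers $N_n$ are the ones required.
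\end{proof}

\section{Lifted splittings}\label{lifts}

We now turn to Theorems~\ref{virtual} and~\ref{gradient}. An isotopy between stabilizations of two splittings of $M$ lifts to any cover, but the lift uses extra handles in every sheet. We carry it out a few sheets at a time. Extra handles are then needed only along the boundary between the sheets that are finished and those that are not.

Fix a base point in $M$ and a finite generating set for $\pi_1M$. For a finite cover $\tilde M$, let $P$ be the preimage of the base point. The lifts of the generators make $P$ the vertex set of a graph of bounded degree. For $U\subset P$, let $\partial U$ be the set of edges that join $U$ to its complement. In this section, constants do not depend on the cover.

\begin{lemma}\label{sheets}
Let $E$ and $E'$ be Heegaard splittings of $M$ of the same genus. There is a constant $C$ with the following property. Suppose that in a finite cover there are subsets $\emptyset=U_0,U_1,\dots,U_s=P$ such that
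\[
|\partial U_i|\le w,\qquad |U_i\,\triangle\,U_{i+1}|\le w
\]
for all $i$. Then the lifts $\tilde E$ and $\tilde E'$ become equivalent after at most $Cw$ stabilizations.
\end{lemma}

\begin{proof}
Let $E_+$ be obtained from $E$ by adding $k$ handles inside a small ball $B$, and $E_+'$ from $E'$ by adding $k$ handles inside a small ball $B'$. By the Reidemeister--Singer theorem, we can choose $k$ so that a diffeomorphism $\varphi$ isotopic to the identity carries $E_+$ to $E_+'$. By the fragmentation lemma \cite{Banyaga}, we can write $\varphi=\varphi_m\circ\dots\circ\varphi_1$, where each $\varphi_j$ is the result of an isotopy supported in a ball $B_j$.

Join each of these balls to the base point by a path. Their lifts are then labeled $B(p)$, $B'(p)$ and $B_j(p)$, for $p\in P$. Two lifted balls can meet only if their labels are a bounded distance apart in the graph. For $U\subset P$, let $\varphi_{j,U}$ be the diffeomorphism that is the lift of $\varphi_j$ on each $B_j(p)$ with $p\in U$, and the identity elsewhere. Set
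\[
\psi_U=\varphi_{m,U}\circ\dots\circ\varphi_{1,U}.
\]
Each $\psi_U$ is isotopic to the identity, and $\psi_P$ covers $\varphi$.

Follow a point of $B'(p)$ backward through these $m$ steps. It visits only balls whose labels are near $p$. So there is a constant $R$ such that, if $U$ contains every vertex within distance $R$ of $p$, then
\begin{equation}\label{local}
\psi_U^{-1}=\psi_P^{-1}\ \text{ on }B'(p),\qquad
\psi_P^{-1}(B'(p))\cap B(p')=\emptyset\ \text{ for }p'\notin U .
\end{equation}
Let $U^\circ$ be the set of $p$ for which $U$ contains every vertex within distance $R$ of $p$. Since the graph has bounded degree, $|U\setminus U^\circ|\le C|\partial U|$.

Let $\tilde E[U]$ be obtained from $\tilde E$ by adding the $k$ lifted handles in each $B(p)$ with $p\in U$. By \eqref{local}, the splitting $\psi_U(\tilde E[U])$ agrees with the lift of $E_+'$ inside $B'(p)$, for each $p\in U^\circ$. Remove the $k$ handles in each of these balls, and call the resulting Heegaard splitting $E_U$. Then $E_\emptyset=\tilde E$ and $E_P=\tilde E'$.

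Suppose that $U\subset W$. Starting from $\psi_W(\tilde E[W])$, remove the handles in $B'(p)$ only for $p\in U^\circ$. The result is a stabilization $E_{U,W}$ of $E_W$, whose genus exceeds that of $\tilde E$ by $k(|W|-|U^\circ|)$. The diffeomorphism $\psi_U\psi_W^{-1}$ is isotopic to the identity, and by \eqref{local} it fixes $B'(p)$ pointwise for $p\in U^\circ$. So it carries $E_{U,W}$ to the splitting obtained from $\psi_U(\tilde E[W])$ by removing the same handles. That splitting is $E_U$, stabilized in the balls $\psi_U(B(p'))$ for $p'\in W\setminus U$. These balls miss the ones from which handles were removed, again by \eqref{local}. Thus $E_{U,W}$ is a common stabilization of $E_U$ and $E_W$.

Take $W=U_i\cup U_{i+1}$, and take $U$ to be either $U_i$ or $U_{i+1}$. Then $|W|-|U^\circ|\le Cw$. Since stabilization is unique, all the splittings $E_{U_i}$ become equivalent when they are stabilized to a genus that exceeds that of $\tilde E$ by $Cw$.
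\end{proof}

The cover itself supplies the extra handles. The next lemma is essentially \cite[Proposition 3.2]{Lackenby}, and the argument goes back to Frohman \cite{Frohman}. We use the following consequences of geometrization and of \cite{AgolHaken}, for which see \cite{AFW}. If $M$ is irreducible with infinite fundamental group, then its universal cover is $\RR^3$, the group $\pi_1M$ is residually finite, and some finite cover has positive first Betti number.

\begin{lemma}\label{spare}
Let $M$ be irreducible with infinite fundamental group, and let $E$ and $E'$ be Heegaard splittings of $M$. There is a finite cover $M'$ with positive first Betti number in which the lifts of $E$ and $E'$ are both stabilized.
\end{lemma}

\begin{proof}
A stabilized splitting lifts to a stabilized splitting. So it is enough to find a cover for $E$ alone, and then pass to a common cover.

Let $\Gamma$ be a spine of one handlebody of $E$. The map $\pi_1\Gamma\to\pi_1M$ is onto, and it is not injective because $\pi_1M$ is not free. So the preimage of $\Gamma$ in $\RR^3$ contains an embedded circle $c$. This circle lies in a ball, and by residual finiteness the ball embeds in a finite cover $\hat M$. The exterior of $c$ in $\hat M$ is therefore reducible, and the lifted surface is a Heegaard surface for this exterior. By Haken's lemma \cite{CG}, the exterior contains an essential sphere that meets the surface in one circle. Since $\hat M$ is irreducible, this sphere bounds a ball in $\hat M$, and the ball must contain $c$. So the part of the Heegaard surface inside the ball has positive genus. By Waldhausen's classification of splittings of $S^3$ \cite{Waldhausen}, the lift of $E$ is stabilized.
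\end{proof}

\begin{proof}[Proof of Theorem~\ref{virtual}]
Let $E$ and $E'$ be the two splittings of $M$. If $\pi_1M$ is finite then the universal cover is $S^3$, and the lifts are equivalent by \cite{Waldhausen}.

Otherwise take the cover $M'$ of Lemma~\ref{spare}. The lifts of $E$ and $E'$ are obtained by one stabilization from splittings $F$ and $F'$ of $M'$ of equal genus. Choose a surjection $\pi_1M'\to\ZZ$, and consider the $n$-fold cyclic cover of $M'$. Here $P=\ZZ/n$, and each generator acts by a shift of bounded size. So the intervals $U_i=\{1,\dots,i\}$ satisfy the hypothesis of Lemma~\ref{sheets}, with $w$ independent of $n$. The lifts of $F$ and $F'$ therefore become equivalent after a number of stabilizations that does not depend on $n$.

The lifts of $E$ and $E'$ to this cover are obtained from the lifts of $F$ and $F'$ by $n$ stabilizations. So they are equivalent once $n$ is large.
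\end{proof}

\begin{proof}[Proof of Theorem~\ref{gradient}]
Use the face pairings of a Dirichlet domain $D$ as generators of $\pi_1M$. The graph on $P$ is then the adjacency graph of the tiles $D_p$. Let $G=g(\tilde M)$. As in Section~\ref{mainproof}, Lemma~\ref{fill} gives a path of maps to $\tilde M$, of area at most $4\pi(G-1)$, whose winding functions $u_t$ run from $0$ to $1$. Let $a_p(t)$ be the mean of $u_t$ over $D_p$, and set
\[
U(t)=\{p: a_p(t)\ge\tfrac12\}.
\]
Then $U(0)=\emptyset$ and $U(1)=P$.

Fix $t$, and let $k_p$ be the integers that Lemma~\ref{discrete} assigns to $u_t$. All but at most $CG$ tiles satisfy $|a_p(t)-k_p|<\frac14$, and all but at most $CG$ edges join tiles with the same $k_p$. It follows that $|\partial U(t)|\le CG$. If $t'$ is so close to $t$ that every $a_p$ changes by less than $\frac14$, then a tile with $|a_p(t)-k_p|<\frac14$ lies in both of $U(t)$ and $U(t')$ or in neither. So $|U(t)\,\triangle\,U(t')|\le CG$. A fine enough subdivision of $[0,1]$ now gives a sequence of sets to which Lemma~\ref{sheets} applies, with $w=CG$. This proves (1).

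For (2), take $M'$, $F$ and $F'$ as in the proof of Theorem~\ref{virtual}. Let $C$ be the constant given by (1) for $F$ and $F'$, and put $\delta=1/C$. In a $d$-fold cover $\tilde M$ of $M'$, the lifts of $E$ and $E'$ are obtained from those of $F$ and $F'$ by $d$ stabilizations. If $g(\tilde M)\le\delta d$ then $d\ge Cg(\tilde M)$, so these lifts are equivalent.
\end{proof}

\end{document}
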